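\documentclass[twocolumn,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\bk}[2]{\langle#1|#2\rangle}
\newcommand{\avg}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{The Dolinar Receiver beyond Two States:\\
A Multiple--Copy Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrimination of $M$ coherent states of a single mode by
receivers that measure the pulse as a sequence of weak copies. For $M\ge3$
we prove that such receivers stay strictly above the Helstrom error
probability, whatever the amplitudes and the prior probabilities. Hence a
receiver of the Dolinar type can be optimal if and only if $M=2$. We also
find the order of the loss for bright signals. The ratio of the best
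feedback error probability to the Helstrom bound tends to one if the
constellation has a single closest pair. It grows linearly with the energy
if three closest pairs form a triangle. In all other cases it is bounded,
and bounded away from one. Simple nulling receivers attain these orders.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect:1}

The least error probability with which non--orthogonal quantum states can
be told apart is the Helstrom bound \cite{Helstrom}. The theory gives the
optimal measurement as a set of operators, and leaves open which apparatus
can carry it out.

For two coherent states, Dolinar \cite{Dolinar} showed that a photon counter
and a local oscillator driven by the past counts are enough. Assalini, Dalla
Pozza and Pierobon \cite{Assalini} explained this fact by cutting the pulse
into many weak copies. On copies of two pure states, local adaptive
measurements are as good as collective ones \cite{Brody,Acin}, and the
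Dolinar receiver is their continuous limit.

For larger constellations, several feedback receivers have been designed
\cite{Bondurant,Becerra}. Nair, Guha and Tan \cite{Nair} proved that
sequential nulling attains the optimal error \emph{exponent} for any
constellation. The Helstrom bound itself can be reached with a quantum
computer that stores the copies \cite{daSilva}. Whether feedback alone can
reach it is a long--standing question. The closest result is due to
Nakahira, Kato and Usuda \cite{Nakahira}, who found a numerical gap for
equiprobable ternary phase shift keying (3--PSK) with at most two photons on
average. Recently, Wang and Liu \cite{Wang} obtained a sharp gap for the same
three states in the weak--signal limit, with mutual information in place of
error probability.

In this paper we answer the question for every single--mode constellation,
every prior and every energy: feedback attains the Helstrom bound only for
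two states. We then determine, for every constellation, the order of the
factor lost with bright signals, which the error exponent does not reveal.
For 3--PSK with $N$ photons this factor lies asymptotically between $2N/3$
and $N$, so that it is unbounded.

Section~\ref{Sect:2} sets up the multiple--copy problem and states the
results. Section~\ref{Sect:3} examines the measurement of one weak copy.
Section~\ref{Sect:4} proves that the Helstrom bound cannot be attained, and
Section~\ref{Sect:5} bounds the loss from below. Section~\ref{Sect:6} gives
receivers with a loss of matching order. Some proofs are deferred to the
Appendices.

\section{Adaptive Measurement of $M$ Coherent States}\label{Sect:2}

Alice picks a symbol $i\in\{1,\ldots,M\}$ with probability $q_i>0$ and sends
a pulse with complex envelope $c_i$ in the interval $(0,T)$. The $c_i$ are
distinct, and the time unit is chosen so that the smallest of the distances
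$d_{ij}=|c_i-c_j|$ is 1. Any set of $M$ coherent states of one mode can be
written in this way, with $T$ equal to the squared minimum distance between
the amplitudes. As in \cite{Assalini}, we regard the state as $n$ copies of
duration $\eps=T/n$,
\begin{equation}
\ket{\psi_i}=\ket{\sqrt T c_i}\simeq\ket{\sqrt\eps\,c_i}^{\otimes n},\quad
|\bk{\psi_i}{\psi_j}|^2=e^{-Td_{ij}^2}.
\end{equation}

We compare three optimal error probabilities for Bob. The Helstrom bound
$P_H$ is the minimum over all measurements. The value $P_n$ is the infimum
over local adaptive measurements, where the copies are measured in turn by
arbitrary positive operator valued measures (POVMs), each chosen on the basis
of the previous results. The value $P_D$ is the infimum over
\emph{Dolinar--type receivers}. These subtract from the signal a bounded
envelope $u(t)$, which is any causal function of the counts, and observe
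clicks at rate $|c_i-u(t)|^2$.

As noted in \cite{Nakahira}, a Dolinar--type receiver is a local adaptive
measurement for every $n$, so that
\begin{equation}
P_H\le P_n\le P_\infty:=\sup_n P_n\le P_D\;.\label{eq:chain}
\end{equation}
Our lower bounds concern $P_\infty$. Thus they also cover adaptive homodyne
and heterodyne detection, several counters, and unbounded local oscillators.

For $M=2$ all terms in \eqref{eq:chain} coincide \cite{Dolinar}. (With equal
priors Dolinar's envelope diverges at $t=0$. A design for slightly unequal
priors is bounded and comes arbitrarily close.) The first result is the
converse.

\begin{theorem}\label{th:1}
Let $M\ge3$. For all $c_i$, $q_i$ and $T>0$, one has $P_n>P_H$ for every
sufficiently large $n$. In particular, $P_D\ge P_\infty>P_H$.
\end{theorem}

To describe the size of the loss, let $\Gamma$ be the graph whose edges are
the closest pairs, that is, the pairs with $d_{ij}=1$. For weights $w_i\ge0$
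and a set $S$ of symbols, define
\begin{equation}
h_S(w)=\Big(\sum_{i\in S}\frac1{w_i}\Big)^{-1},\qquad
H(w)=\sum_{\{i,j\}\in\Gamma}h_{ij}(w)\;,
\end{equation}
with $h_S=0$ if one of its weights vanishes. If the shape of the
constellation and the priors are fixed, then
\begin{equation}
P_H=[H(q)+o(1)]\,e^{-T}\qquad(T\to\infty)\;.\label{eq:PH}
\end{equation}
The nearly orthogonal limit was studied by Holevo \cite{Holevo78}, and a
short derivation of \eqref{eq:PH} is included in Appendix~\ref{App:A}.

\begin{theorem}\label{th:2}
Fix $c_i$ and $q_i$, let $P$ be either $P_\infty$ or $P_D$, and let
$T\to\infty$.

i) If $\Gamma$ has exactly one edge, then $P/P_H\to1$.

ii) If $\Gamma$ has at least two edges and no triangle, then
\begin{equation}
1<\liminf\frac{P}{P_H}\le\limsup\frac{P}{P_H}<\infty\;.
\end{equation}

iii) If $\Gamma$ contains a triangle $S$, then
\begin{equation}
\frac{h_S(q)}{H(q)}\le\liminf\frac{P}{TP_H}
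\le\limsup\frac{P}{TP_H}<\infty\;.
\end{equation}
\end{theorem}

Case ii) includes $M$--PSK with $M\ge4$ and square quadrature amplitude
modulation. Case iii) includes 3--PSK and hexagonal constellations.

In the proofs all POVMs are taken to have rank--one elements, since
refinement cannot increase the error. Sums over outcomes stand for integrals
when the outcomes are continuous. If $y$ is the record of the first $k$
measurements, we set
\begin{equation}
w_i(y)=q_i\,{\rm P}[\,y\,|\,i\,]\;,\qquad
\avg{F}_k=\sum_yF(w(y))\;.
\end{equation}
The following bound, proved in Appendix~\ref{App:A}, links these weights to
the final error.

\begin{lemma}\label{lem:rest}
Suppose that the first $k$ copies have been measured, and let $s=T-k\eps$.
Whatever is done with the other copies, the error probability is at least
\begin{equation}
\frac{e^{-s}\avg{H}_k}{1+\kappa(s)}\;,\qquad
\kappa(s)=\frac12\sum_{i<j}e^{-sd_{ij}^2/2}\;.\label{eq:rest}
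\end{equation}
\end{lemma}

Thus a receiver can approach \eqref{eq:PH} only if $\avg{H}_k$ decays as fast
as $e^{-k\eps}$.

\section{Measurement of a Weak Copy}\label{Sect:3}

Let $\{\ket m\bra m\}$ be a POVM on one copy, compressed to the span of the
$M$ states and of the number states $\ket0$ and $\ket1$. Put
\begin{equation}
r_i(m)=|\bk{m}{\sqrt\eps\,c_i}|\;,\qquad\rho_i(u)=|c_i-u|\;.
\end{equation}
To first order, any such measurement acts as a random displacement followed
by photon counting. This idea underlies \cite{Takeoka,Assalini} and is made
quantitative for mutual information in \cite{Wang}. We need it in the
following form.

\begin{lemma}\label{lem:weak}
For every POVM there are points $u_m\in\mathbb C$ and weights $\nu_m\ge0$,
with $\sum_m\nu_m=1$, such that
\begin{equation}
\sum_mF(r(m))^2=\eps\sum_m\nu_mF(\rho(u_m))^2+O(\eps^{3/2})\label{eq:weak}
\end{equation}
for every Lipschitz function $F$ that is homogeneous of degree one and
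vanishes when its $M$ arguments are equal. The remainder depends only on the
constellation and on the Lipschitz constant.
\end{lemma}

To prove it, write
$\ket{\sqrt\eps c_i}=\ket0+\sqrt\eps c_i\ket1+\ket{\chi_i}$, where
$\|\chi_i\|=O(\eps)$. Let $\tilde r_i(m)$ be the value of $r_i(m)$ with
$\chi_i$ omitted, and set
\begin{equation}
\nu_m=|\bk m1|^2,\qquad u_m=-\frac{\bk m0}{\sqrt\eps\,\bk m1}\;.
\end{equation}
Then $F(\tilde r(m))=\sqrt{\eps\nu_m}\,F(\rho(u_m))$. When $\nu_m=0$ both
sides vanish, for any choice of $u_m$. Since $|\rho_i-\rho_j|\le d_{ij}$, the
function $F(\rho(u))$ is bounded, and the $\ell^2$ norm of $F(\tilde r)$ is
$O(\sqrt\eps)$. By completeness of the POVM,
$\sum_m|r_i-\tilde r_i|^2\le\|\chi_i\|^2$. Hence the $\ell^2$ norm of
$F(r)-F(\tilde r)$ is $O(\eps)$, and \eqref{eq:weak} follows.

The outcome $m$ turns the weights $w$ into $wr^2$, with entries
$w_ir_i(m)^2$. Define
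\begin{equation}
\Delta_S=\max_{i\in S}r_i-\min_{i\in S}r_i\;,\qquad
D_S=\sum_m\Delta_S(m)^2\;.
\end{equation}
We claim that, for every POVM and every $S$,
\begin{equation}
\sum_mh_S(wr^2)\ge(1-D_S)\,h_S(w)\;.\label{eq:step}
\end{equation}
We may assume $h_S(w)>0$. Let $\mathsf A$ and $\mathsf H$ be the arithmetic
and harmonic means of the $r_i^2$, $i\in S$, taken with the probabilities
$h_S(w)/w_i$. Then $h_S(wr^2)=h_S(w)\,\mathsf H$ and $\sum_m\mathsf A=1$. So
\eqref{eq:step} follows from the Shisha--Mond inequality \cite{Shisha},
$\mathsf A-\mathsf H\le\Delta_S^2$. For completeness, let $a$ and $b$ be the
least and the greatest $r_i^2$. The case $a=0$ is clear. Otherwise, averaging
$r_i^2+ab/r_i^2\le a+b$ gives
\begin{equation}
\mathsf A-\mathsf H\le a+b-\frac{ab}{\mathsf H}-\mathsf H
\le(\sqrt b-\sqrt a)^2\;.
\end{equation}

For a pair, the Cauchy--Schwarz inequality gives
$\sum_mr_ir_j\ge e^{-\eps d_{ij}^2/2}$. For a general set we apply
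Lemma~\ref{lem:weak} to $\Delta_S$. Therefore
\begin{equation}
D_{ij}\le\eps d_{ij}^2\;,\qquad
D_S\le\eps\max_{i,j\in S}d_{ij}^2+O(\eps^{3/2})\;.\label{eq:D}
\end{equation}

For a closest pair we shall also use the exact value of
$\mathsf A-\mathsf H$. With $p_i=w_i/(w_i+w_j)$ and $p_j=1-p_i$, it is
\begin{equation}
g(r)=\frac{p_ip_j\,(r_i^2-r_j^2)^2}{p_ir_i^2+p_jr_j^2}\;.\label{eq:g}
\end{equation}
Let $R=p_i-p_j$ and $u=(c_i+c_j)/2+(c_i-c_j)\zeta$. Then
$\rho_i=|\zeta-\frac12|$ and $\rho_j=|\zeta+\frac12|$, and substitution yields
\begin{equation}
\sigma(u):=1-g(\rho(u))=
\frac{({\rm Im}\,\zeta)^2+(R\,{\rm Re}\,\zeta-\frac12)^2}
{p_i\rho_i^2+p_j\rho_j^2}\;.\label{eq:sigma}
\end{equation}
The quantity $\sigma$ is the rate at which $h_{ij}$ falls behind the ideal
decay $e^{-t}$. It vanishes only at the point
\begin{equation}
u=\frac{c_i+c_j}2+\frac{c_i-c_j}{2R}\;,\label{eq:dol}
\end{equation}
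which is Dolinar's law, as derived in \cite{Assalini}. With several closest
pairs, one local oscillator has to serve several such laws at once.

\section{Suboptimality at Every Energy}\label{Sect:4}

The proof of Theorem~\ref{th:1} shows that the last copy alone is an
obstacle. We work in the span ${\cal H}_0$ of the states $\ket{\psi_i}$, which
are linearly independent.

By the optimality conditions \cite{Helstrom,Yuen}, there is a Hermitian
operator $Y$ such that $Y\ge q_k\ket{\psi_k}\bra{\psi_k}$ for all $k$, and
every optimal POVM satisfies
\begin{equation}
\big(Y-q_k\ket{\psi_k}\bra{\psi_k}\big)\,\Pi_k=0\;.
\end{equation}
Summing the inequalities gives $Y>0$, so the range of $\Pi_k$ lies along
$Y^{-1}\ket{\psi_k}$. As the $M$ operators $\Pi_k$ add up to the identity, we
recover the known fact that the optimal POVM is unique and projective,
\begin{equation}
\Pi_k=\ket{e_k}\bra{e_k}\;,\qquad\ket{\psi_k}\propto Y\ket{e_k}\;,
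\label{eq:opt}
\end{equation}
with $\{\ket{e_k}\}$ an orthonormal basis.

Define $A$ on ${\cal H}_0$ by $A\ket{\psi_i}=c_i\ket{\psi_i}$. Up to a factor,
it is the annihilation operator. By \eqref{eq:opt}, in the basis
$\{\ket{e_k}\}$ it reads
\begin{equation}
A=YCY^{-1},\qquad C={\rm diag}(c_1,\ldots,c_M)\;.\label{eq:A}
\end{equation}
The following property is proved in Appendix~\ref{App:B}.

\begin{lemma}\label{lem:row}
If $M\ge3$, there are distinct indices $k,l,l'$ such that $A_{kl}\ne0$ and
$A_{kl'}\ne0$.
\end{lemma}

Now allow Bob to measure the first $n-1$ copies jointly, with a POVM
$\{\ket y\bra y\}$ on their $M$--dimensional span, and then the last copy with
a POVM $\{B^y_j\}$. This can only lower the error below $P_n$. With the best
$\{B_j^y\}$, the success probability is a sum over $y$ of a continuous
function of $\ket y\bra y$, homogeneous of degree one. By Carath\'eodory's
theorem $M^2+1$ outcomes suffice, and by compactness the optimum is attained.
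It is thus enough to show that no such measurement attains $P_H$ when $\eps$
is small.

Suppose that one does. Let $K_y$ be the map from ${\cal H}_0$ to the last copy
given by the partial inner product with $\bra y$. By uniqueness,
\begin{equation}
\sum_yK_y^\dagger B_j^yK_y=\ket{e_j}\bra{e_j}\;,
\end{equation}
and each term of the sum, being positive, is a multiple of
$\ket{e_j}\bra{e_j}$. Hence every $E_y=K_y^\dagger K_y$ is diagonal in the
optimal basis. This is the usual condition for one--way local discrimination
of orthogonal states (see, e.g., \cite{Nathanson}).

On the other hand, $K_y\ket{\psi_i}$ is a multiple of $\ket{\sqrt\eps c_i}$.
Let $\bra\varphi=\bra0K_y$. The number--state expansion of a coherent state
gives $\bra jK_y=\sqrt{\eps^j/j!}\,\bra\varphi A^j$, so that
\begin{equation}
E_y=\ket\varphi\bra\varphi+\eps A^\dagger\ket\varphi\bra\varphi A
+O(\eps^2)\|\varphi\|^2\;.\label{eq:E}
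\end{equation}
Here and below the constants depend only on $M$ and $A$, and not on $n$ or
$y$.

Take $k,l,l'$ from Lemma~\ref{lem:row}. Since $\sum_yE_y=I$, some nonzero
$E_y$ satisfies $\bra{e_k}E_y\ket{e_k}\ge\tr E_y/M$. Rescale it so that
$\|\varphi\|=1$, and put $\varphi_j=\bk\varphi{e_j}$. Then
$|\varphi_k|^2\ge1/M-O(\eps)$. The vanishing of the entries $(k,j)$ of
\eqref{eq:E} gives $\varphi_j=O(\eps)$ for all $j\ne k$. It follows that
$\bra\varphi A\ket{e_l}=\varphi_kA_{kl}+O(\eps)$, and likewise for $l'$.
Therefore
\begin{equation}
\bra{e_l}E_y\ket{e_{l'}}=\eps\,|\varphi_k|^2A_{kl}^*A_{kl'}+O(\eps^2)\;,
\end{equation}
which is not zero for small $\eps$. This contradicts the diagonality of $E_y$
and proves Theorem~\ref{th:1}.

In physical terms, one photon in the last copy can move a provisional decision
to only one other symbol, whereas the Helstrom measurement needs at least two.

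\section{The Loss for Bright Signals}\label{Sect:5}

We turn to the lower bounds of Theorem~\ref{th:2}. Let $S$ be a triangle of
$\Gamma$. The three points $c_i$ are equidistant, but the three numbers
$r_i(m)$ lie on a line, where the two shorter distances add up to the longest.
Hence
\begin{equation}
\sum_{\{i,j\}\subset S}D_{ij}\le2D_S\;.\label{eq:line}
\end{equation}
By \eqref{eq:D} there is an $\eps'=\eps+O(\eps^{3/2})$, independent of the
POVM, that bounds $D_S$ and all $D_{ij}$ with $\{i,j\}\in\Gamma$. We apply
\eqref{eq:step} to each edge, and then use $h_{ij}\ge h_S$ for the sides of
$S$. This gives
\begin{equation}
\begin{split}
\sum_mH(wr^2)&\ge(1-\eps')H+\sum_{\{i,j\}\subset S}(\eps'-D_{ij})h_{ij}\\
&\ge(1-\eps')H+(3\eps'-2D_S)\,h_S\\
&\ge(1-\eps')H+\eps'h_S\;,
\end{split}\label{eq:tri}
\end{equation}
where the right--hand sides are evaluated at $w$. Moreover, \eqref{eq:step}
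gives $\avg{h_S}_k\ge(1-\eps')^kh_S(q)$. By induction, for every adaptive
strategy,
\begin{equation}
\avg H_k\ge(1-\eps')^kH(q)+k\eps'(1-\eps')^{k-1}h_S(q)\;.\label{eq:ind}
\end{equation}
Let $n\to\infty$ with $k\eps\to\tau$. Lemma~\ref{lem:rest} yields
\begin{equation}
P_\infty\ge\frac{H(q)+\tau\,h_S(q)}{1+\kappa(T-\tau)}\;e^{-T},\qquad
0\le\tau\le T\;.\label{eq:lower}
\end{equation}
The choice $\tau=T-\sqrt T$, together with \eqref{eq:PH}, proves the lower
bound in iii). Note that \eqref{eq:lower} holds even if the part of the pulse
after $\tau$ is measured collectively.

For $M=3$ we can also measure all the copies. If $w_1\ge w_2\ge w_3$, the
record contributes at least $w_2+w_3$ to the error. Since $h_{12}\le w_2$,
$h_{13}\le w_3$ and $h_{23}\le(w_2+w_3)/4$, the error is at least
$\frac45\avg H_n$. For equiprobable 3--PSK with $N$ photons we have $T=3N$,
$H(q)=1/2$ and $h_S(q)=1/9$. Then \eqref{eq:ind} gives, at every energy,
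\begin{equation}
P_D\ge P_\infty\ge\frac25\Big(1+\frac{2N}3\Big)e^{-3N}\;.\label{eq:3low}
\end{equation}

Without triangles the loss comes from the start of the pulse, where the points
\eqref{eq:dol} of two closest pairs cannot keep coinciding. The precise
statement is proved in Appendix~\ref{App:C}.

\begin{lemma}\label{lem:two}
If $\Gamma$ has at least two edges, there is an $\eta>0$, depending only on
$c_i$ and $q_i$, such that every strategy satisfies
\begin{equation}
\avg H_K\ge(1-\eps)^K[H(q)+\eta]\;,\qquad K=\lfloor3/\eps\rfloor\;,
\end{equation}
for all $T\ge3$ and all sufficiently small $\eps$.
\end{lemma}

By Lemma~\ref{lem:rest} and \eqref{eq:PH},
$\liminf P_\infty/P_H\ge1+\eta/H(q)$, which is the lower bound in ii). For
equiprobable 4--PSK, Appendix~\ref{App:D} gives the explicit value
\begin{equation}
\liminf_{T\to\infty}\frac{P_\infty}{P_H}\ge\frac{1+\sqrt2}2>1.2\;.
\label{eq:qpsk}
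\end{equation}

\section{Receivers of Optimal Order}\label{Sect:6}

We say that symbol $j$ is \emph{nulled} when $u(t)=c_j$. Clicks then occur at
rate $d_{jk}^2$ under symbol $k$, and any click excludes $j$. Fix $\delta>0$
such that $d_{ij}^2\ge1+\delta$ for all pairs outside $\Gamma$.

Consider first the receiver that nulls a most probable symbol until a click
occurs, then moves to a most probable remaining symbol, and finally decides
for the symbol nulled at time $T$. The rule goes back to
\cite{Bondurant,Becerra}. We show that its error probability is
\begin{equation}
O(T^{\omega-2}e^{-T})\;,\label{eq:map}
\end{equation}
where $\omega$ is the size of the largest clique of $\Gamma$. The plane
contains no four equidistant points, so $\omega=3$ if $\Gamma$ has a triangle
and $\omega=2$ otherwise. Thus \eqref{eq:map} gives the upper bounds in ii)
and iii).

Let $k$ be the true symbol. An error means that the nulled symbols
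$i_1,\ldots,i_m$ all differ from $k$. Let $s_1,\ldots,s_m$ be the durations of
these stages, with $\sum_ls_l=T$. For a symbol $j$ not nulled before stage
$l$, define
\begin{equation}
X_j(l)=\sum_{a<l}(d_{ji_a}^2-1)\,s_a\;,
\end{equation}
a sum of nonnegative terms, and put $X=X_k(m+1)$. The density of the click
times under $k$ is at most a constant times $e^{-T-X}$.

At the time $t$ when stage $l$ begins, the weight of $j$ is $e^{-t-X_j(l)}$
times a factor lying between two positive constants. Since $i_l$ is at least
as probable as $k$, there is a constant $C_0\ge0$ with
\begin{equation}
X\ge X_k(l)\ge X_{i_l}(l)-C_0\;.
\end{equation}
Call stage $a$ \emph{free} if $i_a$ is adjacent in $\Gamma$ to $k$ and to every
later $i_l$. For any other stage, the definition of $X$ or the last inequality
gives $X\ge\delta s_a-C_0$. Hence
\begin{equation}
X\ge\frac\delta M\sum_{a\ {\rm not\ free}}s_a-C_0\;.
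\end{equation}

The symbols of the free stages form a clique together with $k$, so their
number $f$ is at most $\omega-1$. If $f\ge1$, we eliminate one free duration
by means of $\sum_ls_l=T$. The integral of $e^{-X}$ over the other durations
is then $O(T^{f-1})$. If $f=0$, the integral is $O(T^Me^{-\delta T/M})=O(1)$.
Summing over the finitely many sequences proves \eqref{eq:map}.

For case i), let $\{1,2\}$ be the only edge. Bob runs the Dolinar receiver for
this pair up to a fixed time $\tau$. Then he nulls its provisional decision,
the other member of the pair, and the symbols $3,\ldots,M$, advancing at each
click. Under a symbol $k\ge3$ all rates in the second phase are at least
$1+\delta$, so the error is $o(e^{-T})$. Under 1 or 2, an error requires a
wrong provisional decision and no further click. With $Q=q_1+q_2$ we obtain
\begin{equation}
\limsup_{T\to\infty}e^TP_D\le
\frac{e^\tau}2\Big[Q-\sqrt{Q^2-4q_1q_2e^{-\tau}}\Big]\;.
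\end{equation}
As $\tau\to\infty$ the right--hand side tends to $q_1q_2/Q=H(q)$. By
\eqref{eq:PH}, this completes the proof of Theorem~\ref{th:2}.

Finally, for equiprobable 3--PSK, Bob can null symbol 1 and, after a click,
run the Dolinar receiver on the other two. (A similar scheme for inconclusive
measurements appears in \cite{DiMario}.) This gives
\begin{equation}
\begin{split}
P_D&\le\frac23e^{-T}+\frac13\int_0^Te^{-(T-s)}
\big(1-\sqrt{1-e^{-s}}\big)\,ds\\
&\le\Big(\frac56+\frac N2\Big)e^{-3N}\;,
\end{split}\label{eq:3up}
\end{equation}
where we used $1-\sqrt{1-x}\le(x+x^2)/2$ on $[0,1]$. Combining
\eqref{eq:3up} with \eqref{eq:PH} and \eqref{eq:lower}, we find
\begin{equation}
\Big(\frac23-o(1)\Big)N\le\frac{P_D}{P_H}\le\big(1+o(1)\big)N\;.
\end{equation}

\section{Conclusions}\label{Sect:7}

The multiple--copy picture, which accounts for the optimality of the Dolinar
receiver, also shows where that optimality ends. For three or more coherent
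states of one mode, no receiver that measures the pulse as it arrives, keeping
only a classical record, can attain the Helstrom bound. For bright signals the
order of the loss is fixed by the graph of the closest pairs, and nulling
receivers achieve it.

Some questions remain open. Theorem~\ref{th:1} does not give the size of the
gap at a given energy, and we have not found the exact constants in cases ii)
and iii). The restriction to one mode cannot simply be dropped: two
independent binary symbols in successive slots form four states that two
Dolinar receivers detect optimally.

\appendix

\section{Bounds on the Helstrom error}\label{App:A}

Consider pure states with Gram matrix $G$, weights $w_i$, and any POVM
$\{\Pi_k\}$. Let ${\rm P}[k|i]$ be the transition probabilities,
$\pi_i=1-{\rm P}[i|i]$, and ${\cal E}=\sum_iw_i\pi_i$. For $i\ne j$, inserting
$\sum_k\Pi_k=I$ in $G_{ij}$ and using Cauchy--Schwarz gives
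\begin{equation}
\begin{split}
|G_{ij}|&\le\sum_k\sqrt{{\rm P}[k|i]\,{\rm P}[k|j]}\le x+\sqrt{\pi_i\pi_j}\;,\\
x&=\sqrt{{\rm P}[j|i]}+\sqrt{{\rm P}[i|j]}\;.
\end{split}
\end{equation}
Hence $x^2\ge|G_{ij}|^2-2|G_{ij}|\sqrt{\pi_i\pi_j}$. We also have
\begin{equation}
\begin{split}
&w_i{\rm P}[j|i]+w_j{\rm P}[i|j]\ge h_{ij}(w)\,x^2\;,\\
&2h_{ij}(w)\sqrt{\pi_i\pi_j}\le\sqrt{w_i\pi_iw_j\pi_j}\le{\cal E}/2\;.
\end{split}
\end{equation}
Summing over the pairs yields
\begin{equation}
{\cal E}\ge\sum_{i<j}h_{ij}(w)|G_{ij}|^2-\frac{\cal E}2\sum_{i<j}|G_{ij}|\;.
\end{equation}
We apply this to the unmeasured copies for each record $y$, keep only the edges
of $\Gamma$ in the first sum, and add over $y$. This proves
Lemma~\ref{lem:rest}. The case $k=0$ is the lower bound in \eqref{eq:PH}.

For the upper bound, write the Gram matrix of the whole pulse as $G=I+J$, where
$\|J\|=O(e^{-T/2})$. Define the anti--Hermitian matrix
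\begin{equation}
B_{ji}=\frac{q_j-q_i}{2(q_i+q_j)}\,J_{ji}
\end{equation}
and let $V=e^BG^{1/2}$. Since $V^\dagger V=G$, the $V_{ji}$ are the coordinates
of $\ket{\psi_i}$ in an orthonormal basis. For $j\ne i$ we have
$V_{ji}=J_{ji}\,q_j/(q_i+q_j)+O(\|J\|^2)$. Measuring in this basis gives the
error
\begin{equation}
\sum_{i\ne j}q_i|V_{ji}|^2=\sum_{i<j}h_{ij}(q)|J_{ij}|^2+O(\|J\|^3)\;,
\end{equation}
and \eqref{eq:PH} follows.

\section{Rows of the annihilation operator}\label{App:B}

To prove Lemma~\ref{lem:row}, suppose that each row of $A$ has at most one
nonzero off--diagonal entry. We derive a contradiction in three steps.

\emph{The entries form one cycle.} Assume that the vectors $\ket{e_l}$, with
$l$ in a nonempty proper subset $S$, span an invariant subspace of $A$. The
eigenvalues $c_i$ are distinct, so this subspace is spanned by $|S|$ of the
states $\ket{\psi_i}\propto Y\ket{e_i}$. Since $Y_{ii}>0$, these are the states
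with $i\in S$. Thus $Y_{ki}=0$ for $i\in S$ and $k\notin S$. As $Y$ is
Hermitian, it is block diagonal, and $\bk{\psi_k}{\psi_i}=0$ for such $i$ and
$k$. This is impossible for coherent states.

Therefore the directed graph of the nonzero off--diagonal entries of $A$ is
strongly connected. At most one arrow leaves each vertex, so the graph is a
single cycle. After relabeling, with indices modulo $M$, the only entries that
can be nonzero are
\begin{equation}
A_{kk}=a_k\;,\qquad A_{k,k+1}=\beta_k\ne0\;.
\end{equation}

\emph{The points are collinear.} By \eqref{eq:A}, $AY=YC$ and $ZA=CZ$, where
$Z=Y^{-1}>0$. In components,
\begin{equation}
\begin{split}
\beta_kY_{k+1,i}&=(c_i-a_k)Y_{ki}\;,\\
\beta_{k-1}Z_{i,k-1}&=(c_i-a_k)Z_{ik}\;.
\end{split}
\end{equation}
Take $i=k+1$ in the first equation and $i=k-1$ in the second. The left--hand
sides are not zero, so $c_{k\pm1}\ne a_k$, $Y_{k,k+1}\ne0$ and
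$Z_{k-1,k}\ne0$. Dividing the equations for $i=k$ by these two gives
\begin{equation}
\begin{split}
\frac{c_k-a_k}{c_{k+1}-a_k}&=\frac{|Y_{k,k+1}|^2}{Y_{kk}Y_{k+1,k+1}}>0\;,\\
\frac{c_k-a_k}{c_{k-1}-a_k}&=\frac{|Z_{k-1,k}|^2}{Z_{kk}Z_{k-1,k-1}}>0\;.
\end{split}
\end{equation}
Hence $a_k\ne c_k$, and the points $c_{k-1},c_k,c_{k+1},a_k$ lie on a line.
Consecutive lines share two distinct points, so they all coincide. We may apply
the same translation and rotation of the complex plane to $A$ and $C$, which
preserves \eqref{eq:A}. Thus we can assume that all $c_k$ and $a_k$ are real.

\emph{The traces are inconsistent.} Since $M\ge3$, we have $A_{kl}A_{lk}=0$ for
$k\ne l$. Therefore
\begin{equation}
\sum_ka_k^2=\tr A^2=\sum_kc_k^2\;.\label{eq:tr1}
\end{equation}
This is the step that fails for $M=2$. On the other hand, let
$U=Y^{-1/2}CY^{1/2}$. Then
\begin{equation}
\begin{split}
\sum_ka_kc_k&=\tr(YCY^{-1}C)=\tr U^\dagger U\\
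&\ge|\tr U^2|=\sum_kc_k^2\;,
\end{split}\label{eq:tr2}
\end{equation}
which is a form of Fiedler's inequality \cite{Fiedler}. Equations
\eqref{eq:tr1} and \eqref{eq:tr2} give $\sum_k(a_k-c_k)^2\le0$. This
contradicts $a_k\ne c_k$ and proves the lemma.

\section{Two closest pairs}\label{App:C}

We prove Lemma~\ref{lem:two}. Let $e$ and $f$ be distinct edges of $\Gamma$.
For $x=\{i,j\}\in\{e,f\}$ define
\begin{equation}
W_x=w_i+w_j\;,\qquad b_x=\sqrt{w_iw_j}/W_x\;,
\end{equation}
so that $h_x=W_xb_x^2$ and $R_x^2=1-4b_x^2$. The use of the Bhattacharyya
parameter $b_x$, which is deterministic under Dolinar's law, is borrowed from
the binary analysis of Katz, Samorodnitsky and Kochman \cite{Katz}.

The loss accumulated on $x$ after $k$ copies is
\begin{equation}
L_{x,k}=(1-\eps)^{-k}\avg{h_x}_k-h_x(q)\;,
\end{equation}
and we set $L_k=L_{e,k}+L_{f,k}$. For each record let
$s_x=\eps-\sum_mg_x(r(m))$, with $g_x$ given by \eqref{eq:g} and the sum taken
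over the outcomes of the next measurement. Since $g_x\le\Delta_x^2$, we have
$s_x\ge0$ by \eqref{eq:D}. Also
$\avg{h_x}_{k+1}=(1-\eps)\avg{h_x}_k+\avg{h_xs_x}_k$. Hence each $L_{x,k}$ is
nonnegative and nondecreasing, and
\begin{equation}
L_{k+1}-L_k\ge\avg{h_es_e+h_fs_f}_k\;.\label{eq:inc}
\end{equation}
The other edges satisfy $\avg{h_{ij}}_k\ge(1-\eps)^kh_{ij}(q)$, so it suffices
to bound $L_K$ from below.

Let $b_-=\frac12e^{-3/2}\min\{b_e(q),b_f(q)\}$. Call a record \emph{good} if
$W_e,W_f>0$ and both $b_e$ and $b_f$ lie in $[b_-,0.3]$.

\emph{Good records cause a loss.} On a good record $|R_x|\ge0.8$. The point
$u_x$ given by \eqref{eq:dol} lies on the prolongation of the edge $x$ beyond
one endpoint, at a distance between a positive constant and $1/8$ from it.
Distinct endpoints are at least 1 apart, and distinct edges with a common
endpoint have different directions. Thus $u_e$ and $u_f$ range over disjoint
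compact sets. If $z_x$ is the midpoint of $x$, \eqref{eq:sigma} gives
\begin{equation}
\sigma_x(u)\ge0.64\,\frac{|u-u_x|^2}{(|u-z_x|+\frac12)^2}\;.
\end{equation}
It follows that $\sigma_e(u)+\sigma_f(u)\ge\sigma_0$ for all $u\in\mathbb C$
and all good records, with a constant $\sigma_0>0$.

On good records $p_i$ and $p_j$ are bounded away from 0. The function
$\sqrt{g_x}$ is homogeneous of degree one and uniformly Lipschitz on the unit
circle, hence uniformly Lipschitz everywhere. Lemma~\ref{lem:weak} applies,
with the same $u_m$ and $\nu_m$ for both edges. For small $\eps$ it gives
$s_e+s_f\ge\eps\sigma_0/2$, and therefore
\begin{equation}
h_es_e+h_fs_f\ge\tfrac12\eps\sigma_0b_-^2\min\{W_e,W_f\}\;.\label{eq:good}
\end{equation}

\emph{A small loss forces good records.} Let $t=k\eps\in[2,3]$ and
$\bar b_x=b_x(q)e^{-t/2}$. We have $\avg{W_x}_k=q_i+q_j$ and, by
Cauchy--Schwarz, $\avg{W_xb_x}_k\ge\sqrt{q_iq_j}\,e^{-t/2}$. Moreover,
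$\avg{W_xb_x^2}_k\le e^{-t}[h_x(q)+L_{x,k}]$. Expanding the square gives
\begin{equation}
\avg{W_x(b_x-\bar b_x)^2}_k\le e^{-t}L_{x,k}\le L_{x,k}\;.
\end{equation}
Since $b_-\le\bar b_x/2$ and $3\bar b_x/2<0.3$, any $b_x$ outside $[b_-,0.3]$
differs from $\bar b_x$ by at least $b_-$. By Chebyshev's inequality, the
records that are not good contribute at most $L_k/b_-^2$ to
$\avg{\min\{W_e,W_f\}}_k$.

Choose distinct symbols $i\in e$ and $i'\in f$. By \eqref{eq:step} and
\eqref{eq:D},
\begin{equation}
\avg{\min\{W_e,W_f\}}_k\ge\avg{h_{ii'}}_k
\ge(1-\eps d_{ii'}^2)^kh_{ii'}(q)\;,
\end{equation}
which exceeds a constant $\mu>0$ for $t\le3$ and small $\eps$. With
\eqref{eq:inc} and \eqref{eq:good} we obtain
\begin{equation}
L_{k+1}-L_k\ge\tfrac12\eps\sigma_0\,(\mu b_-^2-L_k)\;,\qquad2\le k\eps\le3\;.
\end{equation}

If $L_K<\mu b_-^2/2$, each step with $2/\eps\le k<K$ adds at least
$\eps\sigma_0\mu b_-^2/4$. For small $\eps$ there are at least $1/(2\eps)$ such
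steps. In every case, then,
$L_K\ge\eta:=\mu b_-^2\min\{1/2,\sigma_0/8\}$, as claimed.

\section{Quaternary phase shift keying}\label{App:D}

Place $c_1,c_3$ at $\pm1/\sqrt2$ and $c_2,c_4$ at $\pm i/\sqrt2$, and let
$v^2=|u|^2+\frac12$. Then $\rho_1^2+\rho_3^2=\rho_2^2+\rho_4^2=2v^2$, and
\begin{equation}
\Phi(u):=\sum_{\Gamma}(\rho_i-\rho_j)^2
=8v^2-2(\rho_1+\rho_3)(\rho_2+\rho_4)\;.
\end{equation}
The square of the product $(\rho_1+\rho_3)(\rho_2+\rho_4)$ equals
\begin{equation}
4v^4+4v^2\big(|u^2-\tfrac12|+|u^2+\tfrac12|\big)+4|u^4-\tfrac14|\;.
\end{equation}
By the triangle inequality, at fixed $|u|$ this is least for real $u$. For real
$u$ we get $\Phi=8v^2-4\sqrt2\,v$ if $|u|\le1/\sqrt2$, and
$\Phi=4/(1+|u|/v)$ otherwise. The first expression increases with $|u|$ and the
second decreases. Hence $\Phi\le8-4\sqrt2$, and Lemma~\ref{lem:weak} gives
$\sum_\Gamma D_{ij}\le(8-4\sqrt2)\eps+O(\eps^{3/2})$.

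Let $S$ be the whole constellation. Arguing as in \eqref{eq:tri},
\begin{equation}
\sum_mH(wr^2)\ge(1-\eps)H+\big[(4\sqrt2-4)\eps-O(\eps^{3/2})\big]h_S\;.
\end{equation}
By \eqref{eq:step} and \eqref{eq:D},
$\avg{h_S}_k\ge[1-2\eps-O(\eps^{3/2})]^kh_S(q)$. For equal priors $H(q)=1/2$
and $h_S(q)=1/16$. As $\eps\to0$ with $k\eps\to\tau$, we obtain, uniformly in
the strategy,
\begin{equation}
\liminf e^\tau\avg H_k\ge\frac12+\frac{4\sqrt2-4}{16}\,(1-e^{-\tau})\;.
\end{equation}
Lemma~\ref{lem:rest} with $\tau=T/2$, together with \eqref{eq:PH}, proves
\eqref{eq:qpsk}.

\end{document}
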